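# A short proof of the limit theorems for probability-graphons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abraham, Delmas and Weibel developed a limit theory for dense graphs with edge weights in a Polish space. Their main results say that the cut topology does not depend on the metric used to compare measures, that it is the topology of convergence of samples, and that tight families are relatively compact. We derive these results from a short remark about metrics and one fourth-moment estimate, assuming nothing from graph limit theory. The proof removes their extra hypotheses on the metric and answers their question about labelled distances. We also correct one implication, which fails for test graphs containing a pair of opposite edges.

## 1. The theorem

Let $I=[0,1]$ and let $Z$ be a nonempty Polish space. Measures on $Z$ carry the weak topology, and $D_z$ is the Dirac mass at $z$.

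A *probability-graphon* is a probability kernel $W$ from $I^2$ to $Z$, not necessarily symmetric, taken up to equality almost everywhere. The set of these is $\mathcal W_1$. Write
$$W[f](x,y)=\int_Z f\,dW(x,y),\qquad W(B)=\int_B W(x,y)\,dx\,dy,\qquad M_W=W(I^2).$$
A family of probability-graphons is *tight* if the measures $M_W$ are tight.

**Distances.** A *relabelling* is a measure-preserving Borel bijection $\varphi$ of $I$, and $W^\varphi(x,y)=W(\varphi(x),\varphi(y))$. A metric $\rho$ on the sub-probability measures on $Z$ is *compatible* if it induces the weak topology. Put
$$d_\rho(U,W)=\sup_{S,T\subset I}\rho\big(U(S\times T),W(S\times T)\big),\qquad \delta_\rho(U,W)=\inf_\varphi d_\rho(U^\varphi,W).$$
All sets and partitions are Borel.

**Samples.** To form $\mathbb G(k,W)$, take independent uniform points $X_1,\dots,X_k\in I$. Given these, assign independent weights with laws $W(X_i,X_j)$ to the ordered pairs $i\ne j$.

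For a loopless digraph $F$ on $\{1,\dots,k\}$, let $\Lambda_F(W)$ be the joint law of the weights on $E(F)$. For $g=(g_e)_{e\in E(F)}$ with $g_e\in C_b(Z)$, put
$$t(F^g,W)=\int\bigotimes_e g_e\,d\Lambda_F(W)=\int_{I^k}\prod_{(i,j)\in E(F)}W[g_{ij}](x_i,x_j)\,dx .$$
Call $F$ *oriented* if it never contains both $(i,j)$ and $(j,i)$. If $W$ is symmetric and $F$ is a tournament, then $\Lambda_F(W)$ is the law of the usual undirected sample.

Fix any *convergence determining sequence* $\mathcal F=(f_r)_{r\ge1}$. This means that $f_1=1$, each $f_r:Z\to[0,1]$ is continuous, and finite positive measures converge weakly to $\mu$ as soon as their integrals of each $f_r$ converge to $\mu(f_r)$. Such sequences exist: embed $Z$ in the Hilbert cube and take a dense sequence of continuous $[0,1]$-valued functions on the cube.

**Theorem 1.** Let $\rho$ be any compatible metric.

**(A) Independence.** Neither the topology of $d_\rho$ nor that of $\delta_\rho$ depends on $\rho$.

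**(B) Characterisation.** For $W_n,W\in\mathcal W_1$, the following are equivalent:

1. $\delta_\rho(W_n,W)\to0$.
2. $t(F^g,W_n)\to t(F^g,W)$ for all oriented $F$ and all $g_e\in C_b(Z)$.
3. $t(F^g,W_n)\to t(F^g,W)$ for all oriented $F$ and all $g_e\in\mathcal F$.
4. $\Lambda_F(W_n)\to\Lambda_F(W)$ for all oriented $F$.

If "oriented" is deleted, condition 4 says that $\mathbb G(k,W_n)\to\mathbb G(k,W)$ in law for every $k$. Conditions 2–4 then remain equivalent to one another and imply condition 1. They hold exactly when $\widehat W_n\to\widehat W$ in the unlabelled cut distance over $Z^2$, where $\widehat W(x,y)=W(x,y)\otimes W(y,x)$.

**(C) Compactness.** A subset of $\mathcal W_1$ is relatively compact for $\delta_\rho$ if and only if it is tight. In particular, $\mathcal W_1$ is compact for $\delta_\rho$ if $Z$ is compact.

**(D) Polish property.** The pseudometric $\delta_\rho$ is separable. It is complete whenever $\rho$ is, for example for the Prokhorov metric. Moreover, $\delta_\rho(U,W)=0$ if and only if $U$ and $W$ are *weakly isomorphic*, meaning that $U^\varphi=W^\psi$ a.e. for some measure-preserving maps $\varphi,\psi:I\to I$.

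**(E) Convergence of samples.** Almost surely, $\delta_\rho(\mathbb G(k,W),W)\to0$.

Throughout, a $k\times k$ matrix is identified with the corresponding function on $I^2$ that is constant on squares of side $1/k$. In (E), the sample is the matrix of Dirac masses at its weights, with a fixed Dirac mass on the diagonal.

These five parts cover Proposition 1.1 and Theorems 1.2–1.5 of [1], together with the general forms in Theorems 5.5, 6.13 and 7.11. Section 7 proves Theorem 5.1 of [1], the compactness theorem for abstract distances and signed kernels. References to statements in [1] are to the arXiv version submitted in December 2023.

**A necessary correction.** The definitions in [1] allow opposite edges in (B). With them, condition 1 does not imply the others.

To see this, take $Z=\{-1,1\}$ and the symmetric Hadamard matrices $H_n=\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)^{\otimes n}$. Put $W_n(x,y)=D_{H_n(x,y)}$ and $W\equiv\frac12(D_1+D_{-1})$. Orthogonality of the rows gives $|\int_{S\times T}H_n|\le2^{-n/2}$, so $d_\rho(W_n,W)\to0$ for the total variation metric. But if $E(F)=\{(1,2),(2,1)\}$ and $g_e(z)=z$, then $t(F^g,W_n)=1$ and $t(F^g,W)=0$.

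Thus (B) contains every true implication of the original statement and repairs the false ones. The restriction to oriented graphs is known for real kernels [3]. Recording both directions of an edge together is the device used for digraphs in [6].

## 2. Previous proofs and what is new

For ordinary graphons, compactness is due to Lovász and Szegedy [12], and the characterisation to Borgs, Chayes, Lovász, Sós and Vesztergombi [5]. Limit objects for compact $Z$ were constructed in [13]. Cut metrics for symmetric kernels with $Z=[-1,1]$ are treated in [2], and Hilbert-valued kernels in [18]. For general Polish $Z$, the only proof I know is that of [1].

| Step | Proof in [1] | Proof here |
|---|---|---|
| Independence of the metric | Regularity theory for each metric, then the compactness proof for two metrics at once | The inequality $W(S\times T)\le M_W$ |
| Sample convergence implies cut convergence | First sampling lemma, concentration bounds, second sampling lemma, discretisation of $Z$, inverse counting lemma | Lemma 2 and the triangle inequality |
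| Compactness | Nested partitions, their simultaneous rearrangement into intervals, weak limits, martingale convergence | Lemma 2 and one weak limit |

The shortest route I know for ordinary graphons combines the compactness proof of Regts and Schrijver [15] with Schrijver's uniqueness proof [16]; see also [17]. That route first proves compactness. It then makes two sampling approximations to a fixed graphon, and uses compactness to turn uniqueness into convergence. Its conclusions cannot simply be applied to each $W[f]$, because one relabelling must serve all $f$.

Here a single estimate, uniform in $W$ and $Z$, replaces both sampling approximations and also gives total boundedness. The characterisation then does not need the compactness theorem. So the proof has fewer steps even for ordinary graphons.

To my knowledge, the following are new:

- This derivation of the whole theorem from one elementary estimate.
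- Part (A) for every compatible metric and for labelled distances, which answers Question 7.12 of [1].
- The corrected form of (B).
- The reduction of abstract distances to a single norm in Lemma 4.

Several ingredients are classical, and all of these are reproved below. They are the Frieze–Kannan energy increment [7], the four-cycle inequalities [5], the telescoping counting argument [11], the scheme "totally bounded and complete" [15], and the limit of couplings in [10, Theorem 8.13].

Lemma 2 has rate $(\log k)^{-1/8}$, whereas the second sampling lemma of [1] has rate $(\log k)^{-1/2}$. None of the theorems above involves a rate.

**Tools.** We use Prokhorov's theorem, the Hahn–Banach theorem, and three textbook facts [8, 9].

- *Disintegration.* A probability measure on $I^2\times Z$ whose $I^2$-marginal is Lebesgue measure equals $dx\,dy\,W(x,y)(dz)$ for some $W\in\mathcal W_1$.
- *Isomorphism.* If corresponding classes of two finite partitions of $I$ have equal measures, a relabelling carries one partition to the other, up to null sets.
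- *Randomisation.* A probability kernel into a Polish space can be realised as a measurable function of its argument and an independent uniform variable.

Two further standard results are stated where they are used, in (E) and in the signed case.

## 3. The metric does not matter

**Proof of (A).** Let $\rho,\sigma$ be compatible. Suppose that $d_\rho(W_n,W)\to0$ but $d_\sigma(W_n,W)\not\to0$. Along a subsequence there are rectangles $B_n$ with $\sigma(W_n(B_n),W(B_n))>\varepsilon>0$.

The measures $W(B_n)$ are all dominated by $M_W$. They are therefore tight, and along a further subsequence they converge to some $\mu$. Since $\rho(W_n(B_n),W(B_n))\to0$, also $W_n(B_n)\to\mu$. Hence $\sigma(W_n(B_n),W(B_n))\to0$, a contradiction.

The unlabelled statement follows, because $\delta_\rho(W_n,W)\to0$ means that $d_\rho(W_n^{\varphi_n},W)\to0$ for some relabellings $\varphi_n$. ∎

We may now choose a convenient metric. Put $h_r=2^{-r}f_r$ and take the compatible metric $\sup_r|\mu(h_r)-\nu(h_r)|$. Its cut distances are given by
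$$\|W\|=\sup_r\|W[h_r]\|_\square,\qquad \delta(U,W)=\inf_\varphi\|U^\varphi-W\|,$$
where $\|u\|_\square=\sup_{S,T}|\int_{S\times T}u|$. These formulas make sense for all bounded signed kernels. Relabellings form a group of isometries, so $\delta$ is a pseudometric.

Taking $S=T=I$ shows that $W\mapsto M_W$ is $\delta$-continuous on $\mathcal W_1$. By Prokhorov's theorem, relatively compact sets are tight, and in particular so are convergent sequences.

For bounded real $u$ we have
$$\|u\|_\square=\sup_{a,b:I\to[0,1]}\Big|\int u(x,y)a(x)b(y)\,dx\,dy\Big|, \tag{1}$$
because $a$ and $b$ are averages of the indicators of their level sets. By density in $L^1$, continuous $a,b$ suffice. If $a,b$ take values in $[-1,1]$, splitting them into positive and negative parts bounds the integral by $4\|u\|_\square$.

## 4. One sampling estimate

Let $X=(X_1,\dots,X_k)$ be uniform on $I^k$, with $k\ge2$. Let $A$ be a random $k\times k$ matrix of positive measures on $Z$, each of mass at most $2$. Call $A$ an *unbiased sample* of $W\in\mathcal W_1$ if:

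- given $X$, the pairs $(A_{ij},A_{ji})$ with $i<j$ are independent;
- $\mathbb E[A_{ij}\mid X]=W(X_i,X_j)$ for $i\ne j$.

For example, $\mathbb G(k,W)$ is an unbiased sample. Note that $\delta(A,W)$ is a bounded continuous function of the entries of $A$, since $|\delta(A,W)-\delta(A',W)|\le\|A-A'\|$.

**Lemma 2.** There are absolute constants $\varepsilon_k\to0$ such that $\mathbb E\,\delta(A,W)\le\varepsilon_k$ for every $W\in\mathcal W_1$ and every unbiased $k\times k$ sample $A$ of $W$.

**Proof.** Fix an integer $m\ge1$ and put $\varepsilon=m^{-1/2}$.

*Step 1: approximate $W$ by a step kernel.* For a finite partition $P$ of $I$, let $W_P$ be obtained by averaging $W$ over each product of two classes. Put
$$e(P)=\sum_r\|W_P[h_r]\|_{L^2}^2\in[0,1].$$
If $\|W-W_P\|>\varepsilon$, then $|\int_{S\times T}(W-W_P)[h_r]|>\varepsilon$ for some $r,S,T$. Refine $P$ by $S$ and $T$ to get $P'$. The integral is unchanged when $W$ is replaced by $W_{P'}$, so $\|(W_{P'}-W_P)[h_r]\|_{L^2}>\varepsilon$. By Pythagoras, $e(P')>e(P)+1/m$.

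Starting from the trivial partition, this process stops within $m$ steps. We obtain $V=W_P$ with $|P|\le4^m$ and $\|W-V\|\le\varepsilon$.

*Step 2: sample the step kernel.* Let $V_X$ be the matrix $(V(X_i,X_j))_{i,j}$. Let $p_a$ be the measure of the class $a$ of $P$, and let $\hat p_a$ be the fraction of the $X_i$ lying in it.

The step kernels $V$ and $V_X$ have the same values, on classes of sizes $p_a$ and $\hat p_a$ respectively. Some relabelling matches these classes outside a set of measure $\frac12\sum_a|\hat p_a-p_a|$. Hence
$$\mathbb E\,\delta(V_X,V)\le\sum_a\mathbb E|\hat p_a-p_a|\le\sum_a\sqrt{p_a/k}\le 2^m/\sqrt k .$$

*Step 3: bound the remainder by a fourth moment.* For bounded real $u$, put
$$c(u)=\int_{I^4}u(x,y)\,u(x,y')\,u(x',y)\,u(x',y').$$
Then
$$\|u\|_\square^4\le c(u)\le4\|u\|_\infty^3\|u\|_\square. \tag{2}$$
For the upper bound, fix $x',y'$ and use the remark after (1). The lower bound is Cauchy–Schwarz applied twice:
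$$\Big(\int_{S\times T}u\Big)^2\le\int_{T\times T}\Big(\int_I u(x,y)u(x,y')\,dx\Big)dy\,dy'\le c(u)^{1/2}.$$

Put $R_r=(A-V_X)[h_r]$ and $u_r=(W-V)[h_r]$, so that $|R_r|\le2\cdot2^{-r}$ and $|u_r|\le2^{-r}$. The number $c(R_r)$ is the average, over all $i,i',j,j'$, of
$$R_r(i,j)\,R_r(i,j')\,R_r(i',j)\,R_r(i',j').$$

If the four indices are distinct, the four factors are independent given $X$, and $\mathbb E[R_r(i,j)\mid X]=u_r(X_i,X_j)$. The product then has expectation $c(u_r)\le4\cdot8^{-r}\varepsilon$. The other quadruples form a fraction at most $6/k$, and each product is at most $16\cdot16^{-r}$. By (2),
$$\mathbb E\|A-V_X\|^4\le\sum_{r\ge1}\mathbb E\,c(R_r)\le\varepsilon+7/k .$$

The three steps give
$$\mathbb E\,\delta(A,W)\le(\varepsilon+7/k)^{1/4}+2^m/\sqrt k+\varepsilon .$$
Taking $m=\lceil\frac14\log_2k\rceil$ makes this $O((\log k)^{-1/8})$. ∎

## 5. Characterisation and compactness

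**Proof of (B).** The implications $4\Rightarrow2\Rightarrow3$ are immediate.

$1\Rightarrow3$. Densities are invariant under relabelling, so we may assume $\|W_n-W\|\to0$. Replace $W_n$ by $W$ one edge at a time. In the difference term for the edge $(i,j)$, fix all variables except $x_i$ and $x_j$. Since $F$ is oriented, no other factor involves both. Thus (1) gives
$$|t(F^g,W_n)-t(F^g,W)|\le\sum_{e\in E(F)}\|(W_n-W)[g_e]\|_\square\to0 .$$

$3\Rightarrow4$. The graph with one edge gives $M_{W_n}\to M_W$. Every one-dimensional marginal of $\Lambda_F(W_n)$ equals $M_{W_n}$, so these laws are tight. Any subsequential limit agrees with $\Lambda_F(W)$ on tensor products of members of $\mathcal F$.

Two finite measures on $Z$ that agree on $\mathcal F$ are equal. We may therefore replace the factors, one at a time, by indicators of Borel sets. So the limit is $\Lambda_F(W)$.

$4\Rightarrow1$. Fix $k$. For a tournament $F$ on $\{1,\dots,k\}$ and $z\in Z^{E(F)}$, let $A(F,z)$ be the matrix with entry $2D_{z_{ij}}$ when $(i,j)\in E(F)$, and $0$ otherwise. Choose $F$ uniformly at random, and read $z$ from an independent copy of $\mathbb G(k,U)$. This gives an unbiased sample $A_U$ of any $U\in\mathcal W_1$.

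For each of the finitely many $F$, the function $z\mapsto\delta(A(F,z),W)$ is bounded and continuous. Condition 4 therefore gives $\mathbb E\,\delta(A_{W_n},W)\to\mathbb E\,\delta(A_W,W)$. Applying Lemma 2 to $W_n$ and to $W$,
$$\limsup_n\delta(W_n,W)\le\limsup_n\big(\mathbb E\,\delta(W_n,A_{W_n})+\mathbb E\,\delta(A_{W_n},W)\big)\le2\varepsilon_k .$$
Let $k\to\infty$.

Finally, the proof that conditions 2–4 are equivalent did not use orientation, and the unrestricted conditions imply the oriented ones. For any tournament $F$ on $k$ vertices, $\Lambda_F(\widehat W)$ is the law of all of $\mathbb G(k,W)$, with the weights listed in pairs. Every oriented graph lies in a tournament. So the last assertion of (B) is $1\Leftrightarrow4$ over $Z^2$. ∎

**Proof of (C).** We saw in Section 3 that relatively compact sets are tight.

By Lemma 2, every $W\in\mathcal W_1$ is within $\delta$-distance $\varepsilon_k$ of some $k\times k$ matrix $A$ of Dirac masses. For fixed $k$, these matrices form a totally bounded set. Indeed, up to an error $2^{-s}$ in norm, $A$ is determined by the finitely many numbers $A_{ij}(h_r)\in[0,1]$ with $r\le s$. Hence $(\mathcal W_1,\delta)$ is totally bounded.

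Let $(W_n)$ be tight. By total boundedness, we may pass to a subsequence with $\delta(W_{n+1},W_n)<2^{-n}$. Relabel its terms in turn so that $\|W_{n+1}-W_n\|<2^{-n}$.

The measures $dx\,dy\,W_n(x,y)(dz)$ on $I^2\times Z$ are tight. Along a subsequence $(n_\ell)$ they converge to a measure whose $I^2$-marginal is Lebesgue measure. Disintegrate it as $dx\,dy\,W(x,y)(dz)$. For all $r$ and all continuous $a,b:I\to[0,1]$,
$$\Big|\int(W_n-W)[h_r]\,a\otimes b\Big|=\lim_\ell\Big|\int(W_n-W_{n_\ell})[h_r]\,a\otimes b\Big|\le2^{1-n}.$$
By (1), $\|W_n-W\|\le2^{1-n}$. ∎

## 6. The remaining parts

**Proof of (D).** Separability follows from total boundedness and (A).

Suppose that $\rho$ is complete and $(W_n)$ is $\delta_\rho$-Cauchy. Since $\rho(M_U,M_W)\le\delta_\rho(U,W)$, the measures $M_{W_n}$ converge, and so are tight. By (C), a subsequence of $(W_n)$ converges. Hence the whole sequence does.

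Weakly isomorphic probability-graphons have the same sample laws, so their distance is zero by (B).

Conversely, suppose that $\|U^{\varphi_n}-W\|\to0$. Let $\pi_n$ be the law of $(\varphi_n(\xi),\xi)$, with $\xi$ uniform on $I$. Pass to a subsequence with $\pi_n\to\pi$. All these measures have uniform marginals. Fix $r$ and continuous $a,b:I^2\to[0,1]$, and put
$$J(\pi)=\iint\big(U[h_r](x,y)-W[h_r](x',y')\big)\,a(x,x')\,b(y,y')\,d\pi(x,x')\,d\pi(y,y').$$

By (1), $J(\pi_n)\to0$. Also $J(\pi_n)\to J(\pi)$. This is clear if $U[h_r]$ and $W[h_r]$ are continuous. In general, replacing them by continuous functions changes $J$ by at most the sum of the $L^1$ errors, uniformly over measures with uniform marginals.

Thus $J(\pi)=0$ for all $r,a,b$. It follows that $U(x,y)=W(x',y')$ almost everywhere for $\pi\otimes\pi$. By randomisation, $\pi$ is the law of some pair $(\varphi(\xi),\psi(\xi))$. Then $\varphi,\psi$ preserve measure and $U^\varphi=W^\psi$ a.e. ∎

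**Proof of (E).** We use McDiarmid's inequality [14]: if $Y$ is a function of $k$ independent variables, and changing one variable changes $Y$ by at most $b$, then $\mathbb P(Y\ge\mathbb EY+s)\le e^{-2s^2/(kb^2)}$.

Generate the weight of $(i,j)$ from $X_i$, $X_j$ and an independent uniform variable $\xi_{ij}$. The $k$ blocks $\big(X_i,(\xi_{ij},\xi_{ji})_{j<i}\big)$ are independent. Changing block $i$ affects only row $i$ and column $i$, so it changes $Y_k=\delta(\mathbb G(k,W),W)$ by at most $1/k$. By Lemma 2,
$$\mathbb P(Y_k\ge\varepsilon_k+s)\le e^{-2ks^2}.$$
The Borel–Cantelli lemma and (A) finish the proof. The same argument applies to the undirected sample of a symmetric $W$. ∎

This completes the proof of Theorem 1.

## 7. Abstract distances and signed kernels

Let $\mathcal W_\pm$ be the space of kernels from $I^2$ to the finite signed measures on $Z$, with bounded total variation. The positive and negative parts $W^\pm$ are again kernels, since $\mu^+(B)=\sup_E\mu(B\cap E)$ with $E$ ranging over a countable generating algebra. Tightness now refers to the measures $\int_{I^2}|W(x,y)|\,dx\,dy$.

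Following [1], call a pseudometric $d$ on $\mathcal W_1$ or on $\mathcal W_\pm$:

- *invariant* if $d(U^\varphi,W^\varphi)=d(U,W)$ for all relabellings $\varphi$;
- *smooth* if $d(W_n,W)\to0$ whenever the $W_n$ are uniformly bounded and $W_n(x,y)\to W(x,y)$ weakly for a.e. $(x,y)$;
- *weakly regular* if, for every tight and uniformly bounded family and every $\varepsilon>0$, there is $m$ with the following property. For each member $W$, every finite partition $Q$ has a refinement $P$ with $|P|\le m|Q|$ and $d(W,W_P)<\varepsilon$.

Put $\delta_d(U,W)=\inf_\varphi d(U^\varphi,W)$.

**Theorem 3.** Let $d$ be invariant, smooth and weakly regular on $\mathcal W_1$ (respectively $\mathcal W_\pm$). Every tight, uniformly bounded sequence has a $\delta_d$-convergent subsequence. If $\mathcal M$ is a convex, weakly sequentially compact set of probability (respectively signed) measures, then the convex set of $\mathcal M$-valued kernels is $\delta_d$-compact. In particular, $\mathcal W_1$ is $\delta_d$-compact if $Z$ is compact.

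We reduce this to (C) by the next lemma.

**Lemma 4.** Let $d$ be a smooth, weakly regular pseudometric on $\mathcal W_1$. If $W_n,W\in\mathcal W_1$ and $\|W_n-W\|\to0$, then $d(W_n,W)\to0$.

**Proof.** Write $\|V\|_1=\sup_r\|V[h_r]\|_{L^1}$. If $V_n\in\mathcal W_1$ and $\|V_n-W\|_1\to0$, then along a subsequence $V_n[h_r]\to W[h_r]$ a.e. for every $r$. Along that subsequence, $V_n\to W$ weakly a.e. So, given $\varepsilon>0$, smoothness provides $\eta>0$ such that, for $V\in\mathcal W_1$,
$$\|V-W\|_1<3\eta\quad\Longrightarrow\quad d(V,W)<\varepsilon .$$

A sufficiently fine partition $Q$ into equal intervals satisfies $\|W-W_Q\|_1<\eta$. This is because grid averages converge in $L^1$ for each $r$, and $|h_r|\le2^{-r}$.

The sequence $(W_n)$ is tight. So there are refinements $P_n$ of $Q$, of size at most some fixed $q$, such that $V_n=(W_n)_{P_n}$ satisfies $d(W_n,V_n)<\varepsilon$. Now
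$$V_n-W=(W_n-W)_{P_n}+(W-W_Q)_{P_n}+(W_Q-W).$$
The first term is constant on at most $q^2$ rectangles, and averaging contracts $L^1$. Therefore
$$\|V_n-W\|_1\le q^2\|W_n-W\|+2\eta .$$
Hence $d(W_n,W)<2\varepsilon$ for large $n$. ∎

**Proof of Theorem 3.** *Probability kernels.* By (C), after passing to a subsequence and relabelling, a tight sequence satisfies $\|W_n-W\|\to0$. Lemma 4 gives $d(W_n,W)\to0$.

Suppose that the $W_n$ take values in a closed convex set $\mathcal M$ of probability measures. By Hahn–Banach, $\mathcal M$ is defined among probability measures by inequalities $\mu(f)\le\alpha$ with $f\in C_b(Z)$. Countably many suffice, because the space of probability measures is separable and metrisable. For each such inequality and each rectangle,
$$\int_{S\times T}(W[f]-\alpha)=\lim_n\int_{S\times T}(W_n[f]-\alpha)\le0 .$$
So $W$ is $\mathcal M$-valued a.e. If $\mathcal M$ is compact, every sequence of $\mathcal M$-valued kernels is tight, and compactness follows.

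*Signed kernels.* Let $C>0$ bound the total variations in the sequence, and put $Z'=Z\sqcup Z\sqcup\{*\}$. For a probability measure $\mu$ on $Z'$, with restrictions $\mu_1,\mu_2$ to the two copies of $Z$, put $L\mu=C(\mu_1-\mu_2)$.

Lift $W_n$ to the probability-graphon $W_n'$ that equals $W_n^+/C$ and $W_n^-/C$ on the two copies and has its remaining mass at $*$. Then $(W_n')$ is tight and $LW_n'=W_n$.

The map $L$ is weakly continuous, commutes with averaging and relabelling, and sends tight families to tight, uniformly bounded families. So $d'(U,V)=d(LU,LV)$ is an invariant, smooth, weakly regular pseudometric on the probability-graphons over $Z'$. The first case gives a subsequential limit $W'$ of $(W_n')$, and $LW'$ is the required limit of $(W_n)$.

For the assertion about $\mathcal M$, we use the signed form of Prokhorov's theorem [4, Theorem 8.6.2]: a weakly sequentially compact set of signed measures on a Polish space is tight and bounded in total variation. The construction above therefore applies to every sequence of $\mathcal M$-valued kernels. The lifts take values in $L^{-1}\mathcal M$, which is convex and sequentially closed, hence closed. By the first case, $W'$ takes values there too. So $LW'$ is $\mathcal M$-valued. ∎

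Weakly isomorphic kernels have weakly isomorphic lifts, so their $\delta_d$-distance is zero by (D) and Lemma 4. Theorem 3 therefore passes to the quotients by weak isomorphism, where [1] states it.
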